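\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\kc}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Rh}{\widehat{R}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
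\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A Hilbert basis theorem for map superalgebras]{A Hilbert basis theorem for map and affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Verma modules over a map superalgebra $\g\otimes A$ are Noetherian, for every simple Lie algebra or basic classical Lie superalgebra $\g$, every finitely generated commutative algebra $A$ and every highest weight. The same holds for all modules parabolically induced from simple Harish-Chandra modules, and the nilradical homology of any subquotient is finitely generated in each degree. The results extend to twisted map superalgebras, and apply to reduced imaginary Verma modules over affine Kac-Moody Lie superalgebras. They follow from an equivariant Hilbert basis theorem for free supercommutative algebras whose generators have different degrees.
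\end{abstract}

\subjclass[2020]{17B10, 17B65, 13E05}
\keywords{map superalgebras, affine Lie superalgebras, Verma modules, Noetherian modules}

\maketitle
\tableofcontents

\section*{Introduction}

Highest weight theory for a finite-dimensional Lie superalgebra $\g$ rests on the fact that $U(\g)$ is Noetherian. It is the reason why submodules of Verma modules are finitely generated, and why the category $\mathcal O$ of \cite{BGG76} is abelian. This fact is lost when $\g$ is replaced by a \emph{map superalgebra} $\cG=\g\otimes A$, where $A$ is the coordinate ring of an affine scheme of positive dimension. The enveloping superalgebra of $\cG$ is not Noetherian, and its Verma modules have infinite-dimensional weight spaces and may have infinite length. Current, loop and multiloop superalgebras are the basic examples.

The simple modules with finite weight multiplicities are nevertheless understood. For basic classical $\g$ the finite-dimensional ones were found by Savage \cite{Sav14}. The simple Harish-Chandra modules were classified in \cite{BLL15,Lau18} for map algebras, and by Calixto, Futorny and Rocha \cite{CFR21} for map superalgebras. The answer is given in terms of triangular decompositions $\cG=\cG_T^-\oplus\cG_T^0\oplus\cG_T^+$ coming from $\g$. Each simple Harish-Chandra module is the simple quotient of an induced module
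\[
M_T(W)=U(\cG)\otimes_{U(\cG_T^0\oplus\cG_T^+)}W,
\]
where $W$ is a simple Harish-Chandra module over the Levi factor $\cG_T^0$.

Much less is known about the modules $M_T(W)$ themselves. Category $\mathcal O$ has been developed for truncated current algebras \cite{CT23}, where $A$ is finite-dimensional. For $A=\kc[t,t^{-1}]$ the modules $M_T(W)$ include the reduced imaginary Verma modules of Futorny \cite{Fut94}, whose submodule structure is intricate already for $\g=\mathfrak{sl}_2$ \cite{Wil07}. We show that the basic finiteness properties of category $\mathcal O$ survive for all $\g$ and all $A$. The ground field $\kc$ is algebraically closed of characteristic $0$.

\begin{theorem}\label{thm:main}
Let $\g$ be a finite-dimensional simple Lie algebra or a basic classical Lie superalgebra, $A$ a finitely generated commutative algebra, $T$ a triangular decomposition of $\g$, and $W$ a simple Harish-Chandra $\cG_T^0$-module.
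\begin{itemize}
\item[(i)] The module $M_T(W)$ is Noetherian. In particular, for every highest weight $\Lambda\in(\h\otimes A)^*$, every submodule of the corresponding Verma module is finitely generated.
\item[(ii)] If $V$ is a subquotient of $M_T(W)$, then $H_i(\cG_T^-,V)$ is a finitely generated $\cG_T^0$-module for every $i\geq0$.
\end{itemize}
\end{theorem}

Thus the modules built by finitely many extensions from subquotients of the $M_T(W)$ form an abelian category in which every object is finitely generated. It contains all highest weight modules and all simple Harish-Chandra modules. We prove a version of Theorem~\ref{thm:main} for any Lie superalgebra over $A$ which is finitely generated as an $A$-module (Theorem~\ref{thm:general}). This covers twisted loop superalgebras and equivariant map superalgebras for finite groups.

The main work is the following statement in commutative algebra.

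\begin{theorem}\label{thm:intro2}
Let $\fm_1,\dots,\fm_r$ be finitely generated $\Z_2$-graded $A$-modules, and let $R=\Sym_\kc(\fm_1\oplus\dots\oplus\fm_r)$ be the free supercommutative algebra on their sum. For $a\in A$, let $P_a$ be the derivation of $R$ with $P_a(e)=w\,ae$ for $e\in\fm_w$. Then $R$ satisfies the ascending chain condition on $\Z_2$-graded ideals preserved by all $P_a$.
\end{theorem}

For $r=1$ this follows by symmetrization from Cohen's theorem on symmetric ideals \cite{Coh67} and its variants, such as \cite{NR19}. The closest earlier result that we know is due to Petukhov and Sierra, who deduced a chain condition of this kind from Cohen's theorem in their study of ideals in enveloping algebras of loop algebras \cite[Section~5]{PS26}. We claim no novelty for the case $r=1$, which is all that Verma modules over $\mathfrak{sl}_2\otimes A$ require. The symmetrization works because the $P_a$ generate a ring of invariants of a symmetric group. When generators of different degrees are present, they generate instead an algebra of deformed power sums $\sum_i w_i\,a(x_i)$. This algebra is in general not normal, so it is not a direct summand of the polynomial ring.

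Our strategy is modelled on the work of Nagpal, Sam and Snowden on twisted commutative algebras of degree two \cite{NSS16}. As they do, we separate torsion modules from generic ones, map the latter to coinduced modules, and glue by means of resolutions of finite type. Here the torsion modules are handled by a Noetherian induction, so the generic analysis has to be done over every prime quotient of $R$. We describe these quotients using Martindale's extended centroid \cite{Mar69}. The coinduced modules turn out to be free over a large subalgebra. This is an instance of the principle that sufficiently general forms are a regular sequence \cite{AH20,ESS19}. For odd generators we evaluate polynomial functors on superspaces, as in \cite{NSS16,NSS19}.

Section~\ref{sec:prelim} sets up the equivariant modules, and Section~\ref{sec:single} treats generators of a single degree. Prime quotients are described in Section~\ref{sec:prime}, and their torsion-free modules in Section~\ref{sec:embed}. We prove Theorem~\ref{thm:intro2}, for modules as well as for ideals, in Section~\ref{sec:hilbert}. Section~\ref{sec:lie} contains the applications to map and affine Lie superalgebras.

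\section{Preliminaries}\label{sec:prelim}

All vector spaces, submodules and ideals are $\Z_2$-graded, and $\Sym$ and $\bigwedge$ are taken in the super sense. Commutative algebras are unital and purely even. We write $\Gamma^nU=(U^{\otimes n})^{S_n}$. Until Section~\ref{sec:lie} the field $\kc$ need not be algebraically closed.

Let $A$ be a finitely generated commutative $\kc$-algebra and put $B_n=\Gamma^nA$. This algebra is finitely generated, and $A^{\otimes n}$ is a finite module over it. It is spanned by the tensors $a^{\otimes n}$. It is also spanned by the products of at most $n$ power sums $p_a=\sum_i a^{(i)}$, where $a^{(i)}$ denotes $a$ placed in the $i$-th factor.

A \emph{polynomial module} is a graded space $E=\bigoplus_{n\geq0}E_n$ in which $E_n$ is a $B_n$-module. We denote by $P_a$ and $[a]$ the operators acting on $E_n$ as $p_a$ and $a^{\otimes n}$. Note that $P_1$ is the degree operator, so a subspace preserved by all $P_a$ is a polynomial submodule. We call $E$ \emph{bounded} if $E_n=0$ for $n\gg0$, and \emph{finite} if moreover each $E_n$ is finitely generated over $B_n$. The inclusions $B_{n+n'}\subset B_n\otimes B_{n'}$ make the tensor product of two polynomial modules a polynomial module. On it $P_a$ acts as a derivation and $[a]$ acts as $[a]\otimes[a]$. The tensor product of finite modules is finite.

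Fix finitely generated $A$-modules $\fm_1,\dots,\fm_r$. We place $\fm_w$ in degree $w$ and let $B_w$ act on it through the multiplication map $B_w\to A$. Thus
\[
P_ae=w\,ae,\qquad [a]e=a^we\qquad(e\in\fm_w).
\]
Put $\fm=\bigoplus_w\fm_w$ and $R=\Sym(\fm)$. Then $R$ is a polynomial module, and each $R_n$ is finitely generated over $B_n$.

\begin{definition}
A \emph{$P$-module} over $R$ is a polynomial module $M$ with an $R$-module structure such that $R\otimes M\to M$ is a map of polynomial modules. It is \emph{finitely generated} if it is a quotient of $R\otimes E$ with $E$ finite. It is of \emph{finite type} if each $M_n$ is finitely generated over $B_n$ and $\Tor_i^R(\kc,M)$ is bounded for every $i\geq 0$.
\end{definition}

A $P$-module is finitely generated if and only if finitely many elements generate it under $R$ and the $P_a$. By the graded Nakayama lemma, this holds if and only if each $M_n$ is finitely generated over $B_n$ and $\Tor_0^R(\kc,M)$ is bounded. The long exact sequence of $\Tor$ therefore gives the following.

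\begin{lemma}\label{lem:ft}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of $P$-modules.
\begin{enumerate}
\item If two of the terms are of finite type, then so is the third.
\item If $M$ is finitely generated and $M''$ is of finite type, then $M'$ is finitely generated.
\end{enumerate}
\end{lemma}

The next argument is taken from \cite[Section~2.2]{NSS16}.

\begin{lemma}\label{lem:order}
Let $M$ be a $P$-module, $R'\subset R$ a subalgebra preserved by the $P_a$, and $\fd$ an ideal of $R'$ which kills $f\in M$. Then a power of $\fd$ kills the polynomial submodule generated by $f$.
\end{lemma}
\begin{proof}
Since $P_a(\fd^{i+1})\subset\fd^i$, induction gives $\fd^{i+1}P_{a_1}\cdots P_{a_i}f=0$. Each homogeneous component of $f$ is obtained from $f$ by a polynomial in $P_1$, and $B_n$ is spanned by products of at most $n$ power sums. Hence the submodule generated by $f$ is spanned by vectors $P_{a_1}\cdots P_{a_i}f$ with $i$ bounded.
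\end{proof}

Let $X_a^w$ be the derivation of $R$ which acts as $a$ on $\fm_w$ and as zero on the other summands of $\fm$. These derivations commute, and $P_a=\sum_w wX_a^w$ on $R$. An ideal is \emph{stable} if it is preserved by all $X_a^w$. We stress that the $X_a^w$ do not act on a general $P$-module.

Replacing $A$ by an algebra mapping onto it changes neither $R$ nor the submodules of a $P$-module. In Sections~\ref{sec:single}--\ref{sec:hilbert} we therefore assume that $A=\kc[z_1,\dots,z_d]$.

\section{Generators of a single degree}\label{sec:single}

The definitions of polynomial modules and $P$-modules make sense over any commutative $\kc$-algebra $S$ in place of $\kc$. We need the case $r=1$ over such a base. The proof is the usual argument of Cohen and Higman \cite{Coh67,Hig52,NR19} combined with symmetrization; compare \cite[Section~5]{PS26}.

\begin{proposition}\label{prop:cohen}
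Let $S$ be a Noetherian commutative $\kc$-algebra, $C$ a finitely generated commutative $S$-algebra, and $\fn$ a finitely generated $C$-module placed in degree $1$. Then every finitely generated $P$-module over $\Sym_S(\fn)$ is Noetherian.
\end{proposition}
\begin{proof}
Tensor powers in this proof are over $S$. We may assume that $C$ is a polynomial ring, that $\fn$ is free, and that the module is $\Sym_S(\fn)\otimes_S\Gamma^NC$. This module is $K^N/K^{N+1}$, where $K$ is the ideal of $\Sym_S(\fn\oplus C)$ generated by $C$. So it suffices to prove the chain condition for ideals $I\subset\Sym_S(\fn)$ preserved by the $P_a$.

Identify $I_n$ with a space of invariants in $\fn^{\otimes n}$. Let $J_n\subset\fn^{\otimes n}$ be the sum of the $S_n$-translates of $(C^{\otimes q}I_q)\otimes\fn^{\otimes(n-q)}$ for $q\leq n$. As $I_q$ is a $\Gamma^qC$-module, the symmetrization of $C^{\otimes q}I_q$ is $I_q$. As $I$ is an ideal, the symmetrization of $J_n$ is $I_n$. Hence $J=(J_n)$ determines $I$.

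Call a monomial of $C$ times a basis vector of $\fn$ a \emph{letter}. Order the letters by a monomial order, and order the words of length $n$, which form a basis of $\fn^{\otimes n}$, lexicographically. This is a well-order. For a word $u$, let $\fc_J(u)\subset S$ be the ideal of coefficients of $u$ in those elements of $J_n$ which involve no larger word. Write $u\preceq v$ if $v$ is obtained from $u$ by multiplying letters by monomials and inserting letters. Each such operation, done at a fixed position, preserves $J$ (with the usual signs) and the order of words. Thus $u\preceq v$ implies $\fc_J(u)\subset\fc_J(v)$.

Given a strictly ascending chain $J^1\subset J^2\subset\cdots$, choose words $u_i$ with $\fc_{J^i}(u_i)\neq\fc_{J^{i+1}}(u_i)$. By the lemmas of Dickson and Higman, every infinite sequence of words has an infinite $\preceq$-increasing subsequence. Along it the ideals $\fc_{J^i}(u_i)$ increase strictly, which is impossible.
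\end{proof}

\begin{corollary}\label{cor:cohen}
\begin{enumerate}
\item The stable ideals of $R$ satisfy the ascending chain condition, and each of them is a finitely generated $P$-module.
\item Let $S$ be a Noetherian commutative $\kc$-algebra, let $y_j\in S[z_j]$ be monic of positive degree for $1\leq j\leq d$, and let $\fb\subset S\otimes A$ be the $S$-span of the nonconstant monomials in the $y_j$. Let $E$ be a finitely generated graded $S$-module, with $S$ in degree $0$. Let $N$ be a graded $S\otimes R$-submodule of
\[
R\otimes E=(S\otimes R)\otimes_SE
\]
preserved by $X_b^w\otimes1$ for all $w$ and all $b\in\fb$. Then $\Tor_i^R(\kc,(R\otimes E)/N)$ is bounded for every $i$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1): Apply Proposition~\ref{prop:cohen} to the product algebra $C=A^r$ acting on $\fm$, with all of $\fm$ placed in degree $1$. It follows that a stable ideal is generated by finitely many of its homogeneous components.

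(2): Grade $R\otimes E$ by $\Z^r$, counting the factors from each $\fm_w$, and order $\Z^r$ lexicographically. Let $N'$ be spanned by the leading components of the elements of $N$. It is a submodule preserved by the $X_b^w$, and also by the $X_1^w$. The module $S\otimes\fm$ is finitely generated over $C=S[y_1,\dots,y_d]^r$. Hence Proposition~\ref{prop:cohen} applies to $(R\otimes E)/N'$, in the grading with $\fm$ in degree $1$ and $E$ in degree $0$. It gives a resolution by modules $R\otimes E^{(i)}$ with each $E^{(i)}$ bounded.

So $\Tor_i^R(\kc,(R\otimes E)/N')$ is bounded in this grading. It is then bounded in the original grading, because $\fm$ and $E$ are. Finally, the Koszul complex of $(R\otimes E)/N$ has a filtration, finite in each degree, whose associated graded complex is the Koszul complex of $(R\otimes E)/N'$.
\end{proof}

\section{Prime quotients}\label{sec:prime}

In this section and the next, $\fp\neq R$ is a stable ideal which is \emph{prime}, in the sense that the product of two nonzero stable ideals of $\Rb=R/\fp$ is nonzero. An element of an $\Rb$-module is \emph{torsion} if it is killed by a nonzero stable ideal of $\Rb$. We show that, up to torsion, $\Rb$ is again a free supercommutative algebra.

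\begin{proposition}\label{prop:prime}
There are a field $F\supset\kc$ and $F\otimes A$-module quotients $\fn_w$ of $F\otimes\fm_w$ with the following property. If $\fn=\bigoplus_w\fn_w$ and $\Rh=\Sym_F(\fn)$, then $\fp$ is the kernel of $R\to\Rh$, the $\Rb$-module $\Rh$ is torsion-free, and $\Rh/\Rb$ is torsion.
\end{proposition}
\begin{proof}
The annihilator of a nonzero stable ideal $J$ of $\Rb$ is stable, hence zero. Therefore
\[
\mathcal Q=\varinjlim_{J}\Hom_{\Rb}(J,\Rb),
\]
with $J$ running over the nonzero stable ideals, is a supercommutative ring containing $\Rb$. It is torsion-free and $\mathcal Q/\Rb$ is torsion. The $X_a^w$ extend to derivations of $\mathcal Q$. Let $F$ be the ring of their common constants.

Let $\varphi\in F$ be nonzero and homogeneous, with $\varphi J\subset\Rb$. Then $\varphi J$ is a nonzero stable ideal, so $\varphi$ is not a zero divisor. In particular $\varphi$ is even. The inverse of $\varphi\colon J\to\varphi J$ is an element of $F$. Thus $F$ is a field. Let $\fn_w$ be the $F$-span of the image of $\fm_w$ in $\mathcal Q$. The operators $X_1^w$ show that the sum of the $\fn_w$ is direct. It remains to prove that $\Sym_F(\fn)\to\mathcal Q$ is injective.

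The kernel is graded by the number of factors. Suppose it contains $f\neq0$, and choose $f$ with as few factors as possible. For some $w$, a partial derivative of $f$ with respect to a basis vector of $\fn_w$ is nonzero, and so has nonzero image in $\mathcal Q$. Applying $X_a^w$ to $f$ and clearing denominators, we obtain $F$-independent homogeneous vectors $e_1,\dots,e_s\in\fn_w$ and elements $c_i\in\Rb$, not all zero, with
\begin{equation}\label{eq:rel}
\sum_{i=1}^s c_i\cdot(ae_i)=0\qquad\text{for all }a\in A.
\end{equation}
Take $s$ minimal. The tuples $(c_i)$ satisfying \eqref{eq:rel} form an $\Rb$-module. Differentiating \eqref{eq:rel} shows that this module is preserved by every $X_b^{w'}$. By minimality a tuple is determined by $c_1$, and $c_1$ runs over a nonzero stable ideal. Hence $c_i=c_1\varphi_i$ with $\varphi_i\in F$ and $\varphi_1=1$. Taking $a=1$ gives $\sum_i\varphi_ie_i=0$, a contradiction.
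\end{proof}

In particular, every nonzero stable ideal of $\Rh$ meets $\Rb$ in a nonzero stable ideal. We define $P$-modules over $\Rh$ using the field $F$ and the algebra $F\otimes A$. By restriction they are $P$-modules over $\Rb$, that is, $P$-modules over $R$ killed by $\fp$.

\begin{lemma}\label{lem:torsion}
Let $M$ be a $P$-module over $\Rb$.
\begin{enumerate}
\item The torsion elements form a $P$-submodule, and the quotient by it is torsion-free.
\item The map $M\to\Rh\otimes_{\Rb}M$ has torsion kernel and cokernel.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): If $J$ is stable and $Jf=0$, then $JP_af=0$. This gives the first claim. Suppose that $f\in M_n$ and that $Jf$ consists of torsion elements, where $J$ is nonzero and stable. By Corollary~\ref{cor:cohen}(1) we have $J=\Rb E$ with $E$ finite. The polynomial module $E\cdot B_nf$ is finite and torsion, so one nonzero stable ideal $J'$ kills it. Then $J'Jf=0$.

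(2): The module $\Rh/\Rb$ is a directed union of submodules each killed by a nonzero stable ideal. Hence all $\Tor_i^{\Rb}(\Rh/\Rb,M)$ are torsion.
\end{proof}

\section{An embedding theorem}\label{sec:embed}

We now embed every torsion-free $P$-module over $\Rh$ in a module filtered by induced modules. In this section the ground field is $F$, and we write $A$ for $F\otimes A$.

Let $\ff$ be the largest finite-dimensional $A$-submodule of $\fn$. Its odd part generates a nilpotent stable ideal of $\Rh$. As $\fp$ is prime, $\ff$ is purely even. By the Artin--Rees lemma there is an ideal $\fa\subset A$ of finite codimension with $\fa\fn\cap\ff=0$. In particular $\fa\ff=0$. Put
\[
R_\ff=\Sym(\ff),\qquad R_\fa=\Sym(\fa\fn).
\]
The algebra $\Rh$ is free over both of these subalgebras.

No associated prime of $\fn/\ff$ is maximal. So the elements of $\fa$ which are algebraic over $F$ modulo a given associated prime form a proper subspace of $\fa$. Fix $\ell\in\fa$ outside these finitely many subspaces. Then every nonzero polynomial in $\ell$ acts injectively on $\fn/\ff$, and hence on $\fa\fn$.

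\begin{lemma}\label{lem:hankel}
Every nonzero ideal $I$ of $R_\fa$ preserved by the $P_a$ contains a nonzero stable ideal of $R_\fa$.
\end{lemma}
\begin{proof}
Take a homogeneous element $0\neq f\in I$ of degree $n$, and let $p$ be the largest number of factors in a monomial of $f$. We may assume $p>0$. Consider the matrices of commuting operators
\[
H(a)=\bigl(P_{a\ell^{i+j}}\bigr)_{0\leq i,j<p},\qquad\text{and put}\quad \Delta=\det H(1).
\]
The span of the monomials with $q$ factors, of degrees $w_1,\dots,w_q$, is a direct summand of $\fa\fn_{w_1}\otimes\dots\otimes\fa\fn_{w_q}$. There $P_a$ acts as $\sum_iw_ia^{(i)}$, and $X_a^w$ acts as $\sum_{w_i=w}a^{(i)}$. Thus
\[
H(a)=V^t\diag(w_ia^{(i)})\,V,
\]
where $V$ is the $q\times p$ Vandermonde matrix of the $\ell^{(i)}$. It follows that $\Delta$ acts as zero if $q<p$, and injectively if $q=p$. Replacing $f$ by $\Delta f$, we may assume that $f$ lies in the span $Y$ of the monomials of degree $n$ with exactly $p$ factors.

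Let $C\subset C'$ be the algebras of operators on $Y$ generated by the $P_a$ and by the $X_a^w$, respectively. The algebra $C'$ is finite over $C$, because $Y$ is finitely generated over the Noetherian ring $C$. The matrix
\[
H(1)^{-1}H(a)=V^{-1}\diag(a^{(i)})\,V
\]
has entries in $C[\Delta^{-1}]$. Its traces for $a=\ell^{i+j}$ are the entries of $V^tV$. Hence the matrix $Z=H(1)^{-1}V^tV=V^{-1}\diag(w_i^{-1})V$ also has entries in $C[\Delta^{-1}]$. If $\psi$ is a polynomial with $\psi(1/w')=\delta_{w,w'}$ for $1\leq w'\leq r$, then
\[
X_a^w=\tr\bigl(\psi(Z)H(1)^{-1}H(a)\bigr).
\]
This expression in the $P_a$ is the same on all summands of $Y$. So $C'\subset C[\Delta^{-1}]$, and $\Delta^sC'\subset C$ for some $s$. The subspace $C'\Delta^sf\subset I$ generates a nonzero stable ideal.
\end{proof}

Let $M$ be a torsion-free $P$-module over $\Rh$. Let $\cI$ be its injective hull as a $\Z_2$-graded $\Rh$-module, forgetting the grading by degree and the $P_a$. It is injective over $R_\fa$ as well. Moreover,
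\begin{equation}\label{eq:nil}
\text{each nonzero even or odd element of $\cI$ has nilpotent annihilator in $R_\fa$.}
\end{equation}
Indeed, such an element has a nonzero multiple $f\in M$. Suppose that a non-nilpotent ideal of $R_\fa$ kills $f$. By Lemma~\ref{lem:order}, the polynomial submodule generated by $f$ has nonzero annihilator in $R_\fa$. By Lemma~\ref{lem:hankel} this annihilator contains a nonzero stable ideal. So $f$ is killed by a nonzero stable ideal of $\Rh$, and is torsion, a contradiction.

Let $Q=\bigoplus_n\Hom_F(\Gamma^n\fa,\cI)$ be the space of polynomial maps $\fa\to\cI$. It is a graded module over $\Sym(\fn/\ff)$, with
\[
(eG)(t)=(t^we)\cdot G(t)\qquad(e\in\fn_w,\ t\in\fa).
\]
Here $t^we\in\fa\fn\subset R_\fa$ depends only on $e$ modulo $\ff$.

\begin{proposition}\label{prop:free}
The graded $\Sym(\fn/\ff)$-module $Q$ is free.
\end{proposition}
\begin{proof}
Freeness is equivalent to the vanishing of $\Tor_1(F,Q)$. By passing to a direct limit, it suffices to show that $\Tor_1^{\Sym V}(F,Q)_n=0$ for every $n$ and every finite-dimensional graded subspace $V=\bigoplus_wV_w$ of $\fn/\ff$. Fix $V$ and $n$.

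Let $U$ be a superspace and $D$ a supercommutative algebra. A \emph{system of forms} on $U$ with values in $D$ is a collection of even linear maps $V_w\otimes\Gamma^wU\to D$. Contraction with these forms defines a complex of free $D$-modules with terms
\[
C^i=D\otimes\bigoplus_j\bigl(\textstyle\bigwedge^iV\bigr)_j^*\otimes\Gamma^{n-j}U,
\]
which is functorial in all the data. For finite-dimensional $U$, its dual is the degree $n$ part of the Koszul complex of the forms on $D\otimes\Sym(U^*)$.

Let $C$ be the complex attached to $U=\fa$, $D=R_\fa$ and the forms $e\otimes t^{\otimes w}\mapsto t^we$. The degree $n$ part of the Koszul complex of $Q$ is $\Hom_{R_\fa}(C,\cI)$. Since $\cI$ is injective,
\[
\Tor_1^{\Sym V}(F,Q)_n=\Hom_{R_\fa}(H^1(C),\cI).
\]
By \eqref{eq:nil}, it suffices to show that the class of every homogeneous $1$-cocycle $\zeta$ has a non-nilpotent annihilator.

The cocycle $\zeta$ involves only a finite-dimensional subspace $U_0\subset\fa$. For a superspace $U$ put
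\begin{align*}
D(U)&=R_\fa\otimes\Sym\Bigl(\bigoplus_w\bigoplus_{j=1}^wV_w\otimes\Gamma^{w-j}U_0\otimes\Gamma^jU\Bigr),\\
D'(U)&=\Sym\Bigl(\bigoplus_wV_w\otimes\Gamma^wU\Bigr)\subset D(U).
\end{align*}
The given forms on $U_0$ extend tautologically to forms on $U_0\oplus U$ with values in $D(U)$. Let $C(U)$ be the resulting complex. It contains the cocycle $\zeta$. Let $J(U)\subset D'(U)$ be the annihilator of the class of $\zeta$ in $H^1(C(U))$.

\smallskip
\underline{\textbf{Claim 1:}} \textit{$J(U)\neq0$ for some finite-dimensional superspace $U$.}

Let $U$ have even coordinates $s_{e,i}$ and odd coordinates $\eta_{e,i}$, where $e$ runs over a homogeneous basis of $V$ and $1\leq i\leq n+1$. To a basis vector $e\in V_w$ attach the form
\[
\phi_e=s_{e,1}^w\quad\text{if $e$ is even},\qquad
\phi_e=\sum_{i=1}^{n+1}\eta_{e,i}\,s_{e,i}^{w-1}\quad\text{if $e$ is odd}.
\]
In the first case $\phi_e$ is not a zero divisor. In the second case, multiplication by $\phi_e$ on $F[s_{e,i},\eta_{e,i}]$ is the Koszul differential of the sequence $(s_{e,i}^{w-1})_i$, so it is exact in degrees at most $n$. By the K\"unneth formula, $\Tor_1^{\Sym V}(F,\Sym(U^*))$ vanishes in degrees at most $n$ for this system.

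This vanishing is an open condition on the affine space of systems of forms on $U$. The coordinate ring of that space is generated by the even generators of $D'(U)$. Choose a nonzero polynomial $g$ in these generators such that the vanishing holds, over any extension field, wherever $g\neq0$.

Consider a homomorphism from $D(U)$ to a field $K$ which does not kill $g$. Filter the Koszul complex on $K\otimes\Sym(U_0^*\oplus U^*)$ by the degree in $U_0^*$. In the associated graded complex the forms are replaced by their restrictions to $U$. Hence $H^1(C(U)\otimes_{D(U)}K)=0$. The terms of $C(U)$ are free of finite rank, so $H^1(C(U))$ vanishes after localization at any prime not containing $g$. Thus a power of $g$ lies in $J(U)$.

\smallskip
\underline{\textbf{Claim 2:}} \textit{$J(F^q)\neq0$ for some $q$.}

As functors of $U$, the algebra $D'(U)$ and the terms of $C(U)$ are direct sums of Schur functors. The differentials and the map $g\mapsto g\zeta$ are morphisms of such functors. Their category is semisimple, so kernels and cohomology commute with evaluation on superspaces. By Claim~1 the functor $J$ is nonzero. It is therefore nonzero on a purely even space of large dimension.

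\smallskip
\underline{\textbf{Claim 3:}} \textit{The annihilator of the class of $\zeta$ in $H^1(C)$ is not nilpotent.}

Take a homogeneous $0\neq g\in J(F^q)$. Any $u_1,\dots,u_q\in\fa$ define a homomorphism $D(F^q)\to R_\fa$ and a map of complexes $C(F^q)\to C$ fixing $\zeta$. So the image $g(u_1,\dots,u_q)$ of $g$ kills the class of $\zeta$.

The $F[\ell]$-module generated by $V$ is free. In a basis of it, the vectors of $V$ have coordinates of degree less than some $c\geq 1$. Put $u_i=\ell^{\,c(r+1)^i}$ for $i\geq1$. Let $e$ run over the basis of $V$, and let $u^\alpha$ run over the monomials in the $u_i$ whose degree is that of $e$. The vectors $u^\alpha e\in\fa\fn$ are then linearly independent. Hence the elements $g(u_{jq+1},\dots,u_{jq+q})$, $j\geq0$, are nonzero polynomials in disjoint sets of free generators of $R_\fa$. The product of any number of them with distinct $j$ is nonzero.
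\end{proof}

\begin{definition}
An element $f$ of a $P$-module $N$ over $\Rh$ has \emph{depth at most $j$} if the polynomial $s\mapsto[a+st]f$ has degree at most $j$ for all $a\in A$ and $t\in\fa$. We denote the set of these elements by $N_{\leq j}$, and put $N_{\leq-1}=0$.
\end{definition}

Since $\fa\ff=0$, the space $N_{\leq j}$ is a $P$-module over $R_\ff$. It contains $N_n$ for $n\leq j$. Morphisms do not increase depth.

\begin{theorem}\label{thm:embed}
Every torsion-free $P$-module $M$ over $\Rh$ embeds in a $P$-module $\cP$ with the following property. Put $\cP^j=\Rh\,\cP_{\leq j}$, and let $E^j$ be the image of $\cP_{\leq j}$ in $\cP^j/\cP^{j-1}$. Then multiplication gives an isomorphism
\[
\Rh\otimes_{R_\ff}E^j\cong\cP^j/\cP^{j-1}\qquad(j\geq0).
\]
\end{theorem}
\begin{proof}
Let $\cP=\bigoplus_n\Hom_F(\Gamma^nA,\cI)$ be the space of polynomial maps $A\to\cI$. It is a $P$-module under
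\[
([b]G)(a)=G(ab),\qquad(xG)(a)=([a]x)\cdot G(a)\qquad(b\in A,\ x\in\Rh).
\]
Sending $f\in M$ to the map $a\mapsto[a]f$ defines a morphism $M\to\cP$. Evaluation at $a=1$ shows that it is injective.

Write $A=A'\oplus\fa$ with $A'$ a finite-dimensional subspace. Then $\cP=\Sym(A'^*)\otimes Q$, and $\cP_{\leq j}=\Sym(A'^*)\otimes\bigoplus_{i\leq j}Q_i$. A vector $e\in\fn_w$ acts as multiplication by $(a'+t)^we$, where $a'\in A'$ and $t\in\fa$. So it raises depth by at most $w$, and its leading term is its action on $Q$.

Choose a graded complement $\fn'$ to $\ff$ in $\fn$, so that $\Rh=\Sym(\fn')\otimes R_\ff$. By Proposition~\ref{prop:free}, there are subspaces $Z_i\subset\Sym(A'^*)\otimes Q_i$ such that multiplication
\[
\Sym(\fn')\otimes\bigoplus_iZ_i\longrightarrow\cP
\]
induces an isomorphism of associated graded spaces for the depth filtration. It is therefore a filtered isomorphism. As $R_\ff$ preserves $\cP_{\leq j}$, we get $\cP^j=\Sym(\fn')\otimes\bigoplus_{i\leq j}Z_i$, and $Z_j$ maps isomorphically onto $E^j$. This proves the theorem.
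\end{proof}

\section{The Hilbert basis theorem}\label{sec:hilbert}

We return to the ground field $\kc$. Theorem~\ref{thm:intro2} is the case $M=R$ of the next result.

\begin{theorem}\label{thm:hilbert}
Every finitely generated $P$-module $M$ over $R$ is of finite type and Noetherian.
\end{theorem}

By Lemma~\ref{lem:ft}(2), the first assertion implies the second. Assume, for the rest of this section, that the first assertion fails. By Corollary~\ref{cor:cohen}(1) there is a stable ideal $\fp$ which is maximal among those killing a finitely generated $P$-module $L_0$ not of finite type.

This ideal is prime. Indeed, let $J_1,J_2$ be stable ideals strictly containing $\fp$ with $J_1J_2\subset\fp$. The $P$-modules $L_0/J_1L_0$ and $J_1L_0$ are finitely generated, the latter by Corollary~\ref{cor:cohen}(1). They are killed by $J_1$ and $J_2$, respectively. So both are of finite type, and so is $L_0$, which is absurd.

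We may thus use the notation of Sections~\ref{sec:prime} and~\ref{sec:embed}. By the maximality of $\fp$,
\begin{equation}\label{eq:ind}
\text{every finitely generated torsion $P$-module over $\Rb$ is of finite type.}
\end{equation}

A \emph{lattice} in a $P$-module $M$ over $\Rb$ is a finitely generated $P$-submodule $L$ such that $M/L$ is torsion. We call $M$ \emph{good} if it has a lattice of finite type. Torsion modules are good. A finitely generated $P$-module over $\Rh$ has a lattice, generated over $\Rb$ by any finite set of generators.

\begin{lemma}\label{lem:good}
\begin{enumerate}
\item Every lattice in a good module is of finite type.
\item Let $0\to M'\to M\to M''\to0$ be exact, and suppose that $M$ has a lattice and $M''$ is good. Then $M'$ has a lattice, and $M$ is good if and only if $M'$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): If $L$ and $L'$ are lattices, then $(L+L')/L$ and $(L+L')/L'$ are of finite type by \eqref{eq:ind}. Now apply Lemma~\ref{lem:ft}(1).

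(2): The image in $M''$ of a lattice $L\subset M$ is of finite type by (1). By Lemma~\ref{lem:ft}, $L\cap M'$ is a lattice in $M'$, and it is of finite type if and only if $L$ is.
\end{proof}

\begin{lemma}\label{lem:induced}
If $E$ is a finitely generated $P$-module over $R_\ff$, then $\Rh\otimes_{R_\ff}E$ is good.
\end{lemma}
\begin{proof}
Take a finite Galois extension $F'$ of $F$ containing the eigenvalues of $A$ on $\ff$. For each character of $A$ occurring in $F'\otimes\ff$ choose a homogeneous eigenvector. Let $m\in R_\ff$ be the product of all Galois conjugates of these vectors. It is nonzero because $\ff$ is even, and it is a common eigenvector of the $X_a^w$. We have
\[
[a]m=a(x_1)\cdots a(x_N)\,m,
\]
where the list of points $x_i\in(F')^d$ includes all the characters above. Put
\[
\pi_j(\theta)=\prod_{i=1}^N\bigl(\theta-z_j(x_i)\bigr)\in F[\theta],
\]
and let $S\subset F$ be the $\kc$-algebra generated by the coefficients of $\pi_1,\dots,\pi_d$. The ideal $m\Rh$ is stable, so $\Rh\otimes_{R_\ff}(E/mE)$ is torsion. It suffices to find a lattice of finite type in $M=\Rh\otimes_{R_\ff}mE$.

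The operator $[\theta-z_j]$ on $(mE)_n$ is a monic polynomial in $\theta$ with coefficients in the image of $B_n$. For $f\in E$ we have
\[
[\theta-z_j](mf)=\pi_j(\theta)\,m\,[\theta-z_j]f.
\]
So this polynomial is divisible by $\pi_j$ over the image of $F\otimes B_n$ in $\End((mE)_n)$. The coefficients of a monic factor of a monic polynomial are integral over those of the polynomial. Hence $S$ acts on $(mE)_n$ by operators integral over $B_n$.

Choose finitely many homogeneous generators of $mE$, and let $E'$ be the $\kc$-space they generate under $S$ and the $P_a$, $a\in A$. By integrality, $E'$ is a finite polynomial module over $\kc$. Thus $L=\Rb\,(1\otimes E')$ is a lattice in $M$. Write $L=(R\otimes E')/N'$.

Put $y_j=z_j\pi_j(z_j)^{\dim\ff}$, and define $\fb\subset S\otimes A$ as in Corollary~\ref{cor:cohen}(2). Then $\fb\ff=0$. So for $b\in\fb$ the operators $X_b^w$ on $\Rh$ and $P_b$ on $mE$ are $R_\ff$-linear. Consequently $X_b^w\otimes1$ and $1\otimes P_b$ are well defined on $M$. It follows that $N'$ is preserved by $S$, by the $X_b^w\otimes1$ and by the $1\otimes P_b$.

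The algebra $S\otimes B_n$ is finite over $\Gamma^n_S(S[y_1,\dots,y_d])$, which is generated over $S$ by finitely many $p_b$ with $b\in\fb$. Hence $E'$ is a finitely generated module over a polynomial ring $S'$ over $S$, whose finitely many variables act as operators $P_b$. Corollary~\ref{cor:cohen}(2), applied over $S'$, shows that $L$ is of finite type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
We show by induction on $j\geq-1$ that a $P$-module $M$ over $\Rh$ generated by finitely many elements of depth at most $j$ is good. For $j=-1$ we have $M=0$.

Let $j\geq0$. By Lemmas~\ref{lem:torsion}(1) and~\ref{lem:good}(2) we may assume that $M$ is torsion-free. Theorem~\ref{thm:embed} then gives $M\subset\cP^j$. The images of the generators of $M$ generate a $P$-module $E\subset E^j$ over $R_\ff$. The image of $M$ in $\cP^j/\cP^{j-1}$ is $\Rh\otimes_{R_\ff}E$, which is good by Lemma~\ref{lem:induced}. By Lemma~\ref{lem:good}(2), the kernel $M\cap\cP^{j-1}$ has a lattice $L'$, and it suffices to show that $L'$ is of finite type.

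Being finitely generated, $L'$ lies in a $P$-module $Y\subset\cP^{j-1}$ over $\Rh$ generated by finitely many elements of depth at most $j-1$. Both $Y$ and $Y/\Rh L'$ are good by induction. By Lemma~\ref{lem:good}(2), $\Rh L'$ is good. So its lattice $L'$ is of finite type, and the induction is complete.

In particular, $\Rh\otimes_{\Rb}L_0$ is good. The image of $L_0$ in it is a lattice, hence of finite type. The kernel of $L_0\to\Rh\otimes_{\Rb}L_0$ is then finitely generated by Lemma~\ref{lem:ft}(2), and it is torsion by Lemma~\ref{lem:torsion}(2). By \eqref{eq:ind} it is of finite type. Therefore $L_0$ is of finite type, contrary to its choice.
\end{proof}

\section{Map and affine Lie superalgebras}\label{sec:lie}

\subsection{Induced modules}
Let $A$ be any finitely generated commutative algebra, and let $\fL$ be a Lie superalgebra over $A$ which is finitely generated as an $A$-module. Its representations are taken over $\kc$. Let $h\in\fL$ be an even element such that $\ad h$ is diagonalizable with integer eigenvalues. Write $\fL=\fL^-\oplus\fL^0\oplus\fL^+$ according to their sign. For an $\fL^0$-module $W$, on which $\fL^+$ is made to act by zero, put $M(W)=U(\fL)\otimes_{U(\fL^0\oplus\fL^+)}W$.

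\begin{theorem}\label{thm:general}
Let $W$ be a finitely generated $\fL^0$-module. Suppose that the image $\fl$ of $\fL^0$ in $\End_\kc W$ is finite-dimensional, and that the elements of $Ah$ act on $W$ by scalars.
\begin{enumerate}
\item The module $M(W)$ is Noetherian over $\fL^-\oplus\fL^0$, and hence over $\fL$.
\item If $V$ is a subquotient of $M(W)$, then $H_i(\fL^-,V)$ is a finitely generated $\fL^0$-module for every $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\fm_w$ be the eigenspace of $\ad h$ with eigenvalue $-w$, for $w\geq1$. These are finitely generated $A$-modules, and almost all are zero. Put $R=\Sym(\bigoplus_w\fm_w)$. Let $ah$ act on $W$ by the scalar $\chi(a)$. On $M(W)=U(\fL^-)\otimes W$ the operator $\chi(a)-ah$ acts through the first factor, as the derivation which equals $wa$ on $\fm_w$.

Choose a finite-dimensional generating subspace $W_0\subset W$. Using the PBW filtrations, filter $M(W)$ by the subspaces
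\[
\sum_{i+j\leq p}U_i(\fL^-)\otimes U_j(\fl)W_0,\qquad p\geq0.
\]
The associated graded space is $R\otimes\operatorname{gr}W$, and $\operatorname{gr}W$ is finitely generated over the polynomial ring $S=\Sym(\fl_{\bar0})$. The elements of $\fL^-$ and $\fL^0$ raise the filtration by at most one. Their symbols generate the actions of $R$ and of $\Sym(\fl)$. The operator $\chi(a)-ah$ preserves the filtration and induces $P_a\otimes1$.

(1): If $N\subset M(W)$ is a submodule, then $\operatorname{gr}N$ is preserved by $R$, $S$ and the $P_a$. Recall that if a module $Y$ over any ring is Noetherian, then $Y[x]$ is Noetherian over the polynomial extension of that ring. So by Theorem~\ref{thm:hilbert}, $S\otimes R\otimes E$ is Noetherian under $R$, $S$ and the $P_a$ for every finite $E$. The module $R\otimes\operatorname{gr}W$ is a quotient of such a module, with $E$ in degree $0$. Since $N\mapsto\operatorname{gr}N$ preserves strict inclusions, (1) follows.

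(2): The same Noetherian property gives a resolution of $\operatorname{gr}V$ by modules $S\otimes R\otimes E^{(i)}$ with each $E^{(i)}$ finite. They are free over $R$, so $\Tor_i^R(\kc,\operatorname{gr}V)$ is bounded. The Koszul complex computing it is the associated graded complex of $\bigwedge\fL^-\otimes V$. Hence $h$ has only finitely many eigenvalues on $H_i(\fL^-,V)$. Finally, each eigenspace of $h$ in $\bigwedge^i\fL^-\otimes V$ is a Noetherian $\fL^0$-module, because its associated graded space is finitely generated over some $S\otimes B_n$.
\end{proof}

\subsection{Map superalgebras}
Let $\kc$ be algebraically closed, let $\g$ be as in Theorem~\ref{thm:main}, and fix a Cartan subalgebra $\h\subset\g_{\bar0}$. As in \cite{CFR21}, a triangular decomposition $T$ is given by the signs of an integer-valued linear function on the root lattice in $\h^*$. A Harish-Chandra module is a direct sum of finite-dimensional weight spaces for $\h\otimes1$.

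\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function defining $T$ is evaluation at some $h\in\h$. We check the hypotheses of Theorem~\ref{thm:general} for $\fL=\cG$ and the element $h\otimes1$.

Fix a nonzero weight space $W^\lambda$. For a root $\alpha$ of $\g_T^0$, the kernel of
\[
\g^\alpha\otimes A\longrightarrow\Hom(W^\lambda,W^{\lambda+\alpha})
\]
has finite codimension. It is preserved by $\ad(\h\otimes A)$, so it is an $A$-submodule. Hence there is an ideal $I\subset A$ of finite codimension with $(\g^\alpha\otimes I)W^\lambda=0$ for all these $\alpha$.

Let $\mathfrak k=\sum_\alpha(\g^\alpha+[\g^\alpha,\g^{-\alpha}])$, the sum being over the roots of $\g_T^0$. The ideal $\mathfrak k\otimes I^2$ of $\cG_T^0$ kills $W^\lambda$, and therefore kills $W$. It follows that the elements of $\h\otimes I^2$ act on $W$ as module endomorphisms. So do the central elements $h\otimes a$. All of them have eigenvectors in $W^\lambda$, so they act by scalars. Since $A/I^2$ is finite-dimensional, so is the image of $\cG_T^0$ in $\End W$.

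Verma modules are the case where $\g_T^0=\h$ and $\dim W=1$.
\end{proof}

The condition on the action of $Ah$ in Theorem~\ref{thm:general} matters. Parabolic induction does not preserve the Noetherian property in general.

\begin{example}
Let $\g=\mathfrak{sl}_2$ with standard basis $e,h,f$, and let $A=\kc[z]$. Let $h\otimes a$ act on $W=\kc[\tau]$ as multiplication by $2a(\tau)$, so that $W$ is Noetherian. The zero weight space of $M(W)$ is $(f\otimes A)\otimes W=\kc[z,\tau]$, and $h\otimes a$ acts on it as $2a(\tau)-2a(z)$. The subspace $K=(z-\tau)\kc[z,\tau]$ is killed by $e\otimes A$. Hence every subspace between $(z-\tau)K$ and $K$ is the zero weight space of the submodule it generates. As $K/(z-\tau)K$ is infinite-dimensional, $M(W)$ is not Noetherian.
\end{example}

\begin{remark}
Characteristic $0$ is also necessary. In characteristic $p>2$ the elements $(f\otimes z^i)^p$ are central in $U(\mathfrak{sl}_2\otimes\kc[z])$. They produce a strictly ascending chain of submodules in every Verma module.
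\end{remark}

\subsection{Affine Kac-Moody Lie superalgebras}
Let $L(\g)=\g\otimes\kc[t,t^{-1}]$, and let $\widehat\g=L(\g)\oplus\kc c\oplus\kc d$ be the affine Kac-Moody Lie superalgebra. Take a weight $\lambda$ with $\lambda(c)=0$. The \emph{reduced imaginary Verma module} of highest weight $\lambda$ is the universal $\widehat\g$-module generated by a vector of weight $\lambda$ killed by $\g^\alpha\otimes\kc[t,t^{-1}]$ for all positive roots $\alpha$, and by $\h\otimes t^n$ for all $n\neq0$.

\begin{corollary}
\begin{enumerate}
\item Every reduced imaginary Verma module over $\widehat\g$ is Noetherian.
\item Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be $A(m,n)$ with $m\neq n$, or $C(n+1)$. For every simple Harish-Chandra $L(\g_0)$-module $W$, the Kac module $U(L(\g))\otimes_{U(L(\g_0\oplus\g_1))}W$ is Noetherian.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) the element $c$ acts by zero, and the restriction to $L(\g)$ is a Verma module. In (2) the grading of $\g$ is given by a central element of $\g_0$, so it is a triangular decomposition. Theorem~\ref{thm:main} applies in both cases.
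\end{proof}

\end{document}
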